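\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\oo}{\tilde{\omega}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Rep}{Rep}

\title[HSI: integral naturality, and the basepoint]{Symplectic Instanton Homology: integral naturality of infinite order, and the basepoint}
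\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chain complex defining symplectic instanton homology is natural to infinite order, with integer coefficients. In particular Manolescu and Woodward's groups are natural over $\zz$, with no sign ambiguity, and groups of diffeomorphisms act on the complex in a homotopy coherent way.

We then show that the fundamental group acts trivially modulo 2. With these coefficients, the groups are therefore natural invariants of manifolds without a basepoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Heegaard splitting of a closed connected oriented 3-manifold $Y$ determines two Lagrangians in the extended moduli space of the Heegaard surface. Manolescu and Woodward \cite{MW} defined their Floer homology over $\zz$, and showed that its isomorphism type depends only on $Y$. This is symplectic instanton homology. Cazassus \cite{surgery} constructed a version twisted by an $SO(3)$-bundle $P$.

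\vspace{.3cm}
\paragraph{\underline{Naturality}}
The main theorem of \cite{Caz} replaces the isomorphism type by an actual vector space $HSI(Y,P,z;\zz_2)$, where $z\in Y$ is a basepoint. The statement has three restrictions: the coefficients are $\zz_2$, it only concerns homology, and it needs $z$. Its integral analogue is put forward there as an expectation. We remove the first two restrictions simultaneously, and then the third one modulo 2.

In the terminology of Hendricks and Manolescu \cite{HM}, the theorem of \cite{Caz} is naturality of order one. Naturality of \emph{infinite order} means that the chain maps relating different splittings compose up to specified homotopies, that these are related by higher homotopies, and so on.

To fix signs we write $P=E/U(1)$ for a principal $U(2)$-bundle $E$. Every $P$ over $Y$ is of this form, and the invariant of \cite{MW} corresponds to the product bundle. Let $\Y$ be the topological groupoid of tuples $(Y,E,z,v)$, with $v$ a ray in $T_zY$. Its morphisms are the bundle isomorphisms covering diffeomorphisms that preserve the orientation, the point and the ray. Let $\Ch$ be the $\infty$-category of $\zz_2$-graded chain complexes of free abelian groups. In Definition~\ref{def:H} we introduce a topological category $\Hc$. Its objects are objects of $\Y$ equipped with a Heegaard splitting and Floer data. Its morphisms include diffeomorphisms, stabilizations and changes of Floer data.

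\begin{theo}\label{th:main}
The integral Floer complexes of Manolescu and Woodward are the values of a functor of $\infty$-categories $CF\colon\Hc\to\Ch$. This functor factors through the forgetful functor $\Hc\to\Y$, uniquely up to a contractible choice, and thus defines a functor
\[
CSI\colon \Y\to\Ch .
\]
With $\zz_2$ coefficients, the same holds with $SO(3)$-bundles in place of $U(2)$-bundles.
\end{theo}

\begin{cor}\label{cor:main}
The abelian group $HSI(Y,E,z;\zz)$ is a natural invariant of $(Y,E,z)$, and isotopic isomorphisms induce the same map on it. For the product bundle, the mapping class group of $(Y,z)$ and the Pontryagin ring $H_*(\mathrm{Diff}^+(Y,z,v);\zz)$ act on $HSI(Y,z;\zz)$.
\end{cor}

First order naturality has also been obtained for two other symplectic models of instanton homology. Horton \cite{Horton} treats traceless character varieties. Wuebben \cite{Wue} treats Wehrheim and Woodward's torus-summed groups over $\zz_2$, by comparing them with gauge theory, and announces an integral comparison up to sign. On the gauge theoretic side, where no splitting is chosen, Ye \cite{Ye} constructs an $\infty$-categorical instanton functor. For Heegaard Floer homology, see \cite{JTZ} over $\zz_2$, \cite{Gartner,AM} over $\zz$, and \cite{HHSZ} for a result of order two.

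\vspace{.3cm}
\paragraph{\underline{The basepoint}}
As $z$ moves, the groups form a local system over $Y$, as was pointed out in \cite{MW}. Its monodromy is the representation of $\pi_1(Y,z)$ defined in \cite[Section 2.3]{Caz}. The analogous representation on $\widehat{HF}(Y;\zz_2)$ is nontrivial in general, by work of Zemke \cite{Zemke}. Here the situation is different.

\begin{theo}\label{th:base}
For every $SO(3)$-bundle $P$, the group $\pi_1(Y,z)$ acts trivially on $HSI(Y,P,z;\zz_2)$. Hence there is a natural invariant $HSI(Y,P;\zz_2)$ of the pair $(Y,P)$, and the unpointed mapping class group of $Y$ acts on $HSI(Y;\zz_2)$.
\end{theo}

\begin{remark}
We leave three questions open: whether Theorem~\ref{th:base} holds over $\zz$, whether the lift $E$ is really needed over $\zz$, and whether the ray $v$, which plays no role in homology, can be dropped at the chain level.
\end{remark}

In Section~\ref{sec:maps} we construct the functor $CF$. A stabilization acts by counting strips crossed by one seam, and the higher homotopies come from strips with several parallel seams, which are allowed to collide. Strip shrinking was introduced by Wehrheim and Woodward \cite{WW}, see also \cite{BW}. We treat it by an estimate of Meyers type \cite{Meyers} which does not depend on the positions of the seams. In Section~\ref{sec:nat} we replace Cerf theory by the contractibility of a space of splittings, and prove Theorem~\ref{th:main}. In Section~\ref{sec:base} we prove Theorem~\ref{th:base}.

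\section{Maps from compressions}\label{sec:maps}

We take for granted the usual analysis on strip-like ends: exponential decay, breaking and gluing at nondegenerate chords, and gluing of determinant lines, as in \cite{Seidel}. The lift $E$ is only used in Section~\ref{ssec:or}.

\subsection{Splittings, extended moduli spaces and Floer complexes}

Let $W$ be the complement of an open ball around $z$. Trivialize $E$ over $\partial W$, and fix a parametrized disc $D\subset\partial W$ centred on the ray $v$. From now on, morphisms of $\Y$ are bundle isomorphisms over diffeomorphisms $W\to W'$ which are constant in the boundary trivializations and induce a rotation $D\to D'$. Since $\mathrm{Diff}(D^2,\partial)$ is contractible, this does not change the homotopy types of the morphism spaces.

\begin{defi}[Splittings]
A \emph{handle system} is a compact submanifold with corners $H\subset W\setminus D$, each component of which is a handlebody meeting $\partial W$ in a nonempty union of discs. Its exterior is $X_H=\overline{W\setminus H}$, and we set $\Sigma_H=\partial X_H\setminus \mathrm{int}\,D$. We call $H$ a \emph{splitting} if $X_H$ is a handlebody of genus at least 2.

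We write $H\leq H'$ if the following two conditions hold.
\begin{itemize}
\item Each component of $H$ is a component of $H'$, or lies in the interior of $H'$ relative to $W$.
\item After $\Sigma_{H'}$ is pushed off $\Sigma_H$, the region between them is a compression body, obtained by attaching 1-handles to $\Sigma_H\times[0,1]$.
\end{itemize}
The splittings of $W$ form a topological poset $\Pc(W)$. The spaces of chains carry the $C^\infty$ topology, refined so that the set of shared components is locally constant.
\end{defi}

A union of components of $H'$ is always $\leq H'$. A Heegaard splitting of genus at least 2 whose surface passes through $z$, positively transverse to $v$, gives a splitting meeting $\partial W$ in a single disc. Stabilization is an instance of the order relation.

We view $G=SU(2)$ as the group of unit quaternions. For $X\subset W$ connected and containing $\partial D$, let $\Rep(X)$ be the set of homomorphisms $\pi_1(P_{|X})\to G$ sending the nontrivial loop of the fibre to $-1$. If $\Sigma_H$ has genus $g$, then $\Rep(\Sigma_H)\simeq G^{2g}$. Lift $\partial D$ to a loop $\partial$ in $P$ using the trivialization, and set
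\[
Z=\{\rho\in\Rep(\Sigma_H) : \rho(\partial)=-1\},\qquad N=\Rep(\Sigma_H)\setminus Z .
\]
On $N$ we write $\rho(\partial)=\exp\theta$, with $|\theta|<\pi$. We use the following facts from \cite[Sections 3--5]{MW}, see also \cite[Section 2.1]{Caz}.

\begin{itemize}
\item $Z$ is a connected submanifold of codimension 3, so $N$ is simply connected. Symplectic cutting compactifies $N$ to a closed manifold $M=N\cup R$. Here $R=(Z\times\{|\theta|=\pi\})/U(1)$ has codimension 2, the circle acting by conjugation by $\exp(\rr\theta)$.
\item $M$ carries a closed 2-form $\oo$, symplectic on $N$, with $c_1(TM)=4[\oo]$. The values of $c_1$ on $\pi_2(N)$ are multiples of 4.
\item Along $R$, the kernel of $\oo$ is tangent to the fibres $F\simeq S^2$ of $R\to Z/SO(3)\times S^2$, and $F\cdot R=-2$. On a slice $Z/U(1)$ with $\theta$ fixed, $\oo$ is the pullback of the Atiyah--Bott form.
\item The set $\J$ of almost complex structures on $M$ which preserve $TR$ and are compatible with $\oo$ on $N$ is nonempty. It contains all those used in \cite{MW}.
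\item $L_0=\Rep(H\cup\partial W)$ and $L_1=\Rep(X_H)$ are Lagrangians contained in $\{\theta=0\}$, and are diffeomorphic to $G^g$.
\end{itemize}
The gauge theoretic description of $M$ shows that morphisms of $\Y$ transport all this structure, smoothly in families, and preserve $|\theta|$.

If $J_0,J_1\in\J$, the automorphism $-J_0J_1$ has positive spectrum on $N$, hence on $M$. Therefore
\begin{equation}\label{eq:path}
J_\lambda=J_0(-J_0J_1)^\lambda,\qquad 0\leq\lambda\leq1,
\end{equation}
is a path in $\J$, whose midpoint is symmetric in $J_0$ and $J_1$. In particular all elements of $\J$ orient $F$ and the normal bundle of $R$ in the same way.

\begin{lemma}\label{lem:parity}
For $A\in\pi_2(M)$ one has $\oo(A)\equiv\frac12 A\cdot R \pmod \zz$.
\end{lemma}

\begin{proof}
Intersection with $R$ identifies $H_2(M)/\mathrm{im}\,H_2(N)$ with $\zz$. The homomorphism $A\mapsto \oo(A)\bmod\zz$ vanishes on $H_2(N)$ and on $F$, so it factors through $A\cdot R \bmod 2$. It remains to see that it is nonzero.

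As $g\geq2$, the moduli space $Z/SO(3)$ is a simply connected Fano manifold of index 2 \cite{Ram}. So it contains a sphere with $c_1=2$, which we lift to the $S^2$-bundle $Z/U(1)\subset R$. Along this slice, $TM$ is the sum of the pullback of $T(Z/SO(3))$, a trivial line, the tangent line to the fibres, and the normal line to $R$. The last two are associated with the circle bundle $Z\to Z/U(1)$ and have degrees $2$ and $-2$ on $F$, so they are dual. The lifted sphere thus has $c_1=2$, and area $\frac12$.
\end{proof}

Let $H\leq H'$ be splittings whose genera differ by $\ell$. Let $C\subset M'$ be the closure of the set of points of $N'$ that extend over the compression body, and let $\pi\colon C\to M$ be given by restriction to $\Sigma_H$.

\begin{lemma}\label{lem:C}
(a) $C$ is a submanifold transverse to $R'$, and $\pi$ is a bundle with fibre $G^\ell$, trivial over $N$. One has $\oo'_{|C}=\pi^*\oo$ and $\pi^{-1}(R)=C\cap R'$, with matching coorientations.

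(b) $L_0'=\pi^{-1}(L_0)$. The Lagrangian $L_1'$ is transverse to $C$, and $\pi$ maps $L_1'\cap C$ diffeomorphically onto $L_1$.

(c) Let $m\in C$. Any chart $q$ of $M$ at $\pi(m)$ extends to a chart $(q,a,b)$ of $M'$ at $m$ in which $C=\{a=0\}$ and $\pi(q,0,b)=q$. If $m\in R'$ one can arrange that $R'=\{q\in R\}$. If $m\in L_1'$ one can arrange that $L_1'=\{q\in L_1,\ b=0\}$.
\end{lemma}

\begin{proof}
(a) The fundamental group of the compression body is the quotient of $\pi_1(\Sigma_{H'})$ by $\ell$ elements of a basis. It is also the free product of $\pi_1(\Sigma_H)$ and a free group of rank $\ell$. So before cutting, $C$ is a submanifold, equivariantly diffeomorphic to the product of the extended moduli space of $\Sigma_H$ with $G^\ell$. The two maps $\theta$ agree on it, and so do the two forms, by Stokes' formula. These properties pass to the cut; compare \cite[Section 3]{surgery}.

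(b) The set-theoretic claims follow from van Kampen's theorem. At $\rho\in L_1'\cap C$, the intersection of the tangent spaces is the space of $\mathrm{Ad}\,\rho$-valued cocycles on $\pi_1(X_H)$. This group is free, so the space is $T_\rho L_1$. Its dimension is $\dim L_1'-3\ell$, which proves transversality.

(c) At a point of $R'$, extend the pullback of an equation of $R$ to an equation of $R'$, using (a). At a point of $L_1'$, write $q=(q',q'')$ with $L_1=\{q''=0\}$. By (b), $L_1'$ is a graph $(q'',b)=f(q',a)$, whose first component vanishes for $a=0$. Subtract $f$ from $(q'',b)$.
\end{proof}

\begin{defi}[The category $\Hc$]\label{def:H}
A \emph{Floer datum} consists of a Hamiltonian $h\colon[0,1]\times M\to\rr$ vanishing near $R$, whose chords from $L_0$ to $L_1$ are nondegenerate, and a path $J\colon[0,1]\to\J$. We require all Floer strips in $M$ to be regular, and those of index at most 2 to be transverse to $R$. This holds for generic $J$ \cite[Lemma 2.3]{MW}. The complex $CF$ is generated by the chords, and its differential counts the strips of index one which are disjoint from $R$.

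An object of $\Hc$ is an object of $\Y$ together with a splitting and a Floer datum. A morphism is a morphism $\varphi$ of $\Y$ such that $\varphi(H)\leq H'$. The morphism spaces are topologized using $\Y$ and the space of pairs in $\Pc$.
\end{defi}

\subsection{Quilts, and estimates independent of the widths}\label{ssec:est}

Composable morphisms $\varphi_1,\dots,\varphi_k$ of $\Hc$ give manifolds $M_0,\dots,M_k$, with Lagrangians $L_0^j,L_1^j$ and Floer data $(h_j,J_j)$, and bundles $\pi_j\colon C_j\to M_{j-1}$ with $C_j\subset M_j$. Given widths $w_1,\dots,w_{k-1}>0$, put $s_1=0$ and $s_{j+1}=s_j+w_j$. The \emph{seams} $\{s=s_j\}$ cut the strip $\rr\times[0,1]$, with coordinates $(s,t)$, into \emph{patches} $S_0,\dots,S_k$.

\begin{defi}
A \emph{quilt} $u$ is a family of continuous maps $u_j\colon S_j\to M_j$ of class $W^{1,2}_{loc}$ such that
\[
u_j(s,i)\in L_i^j \ \ (i=0,1),\qquad u_j(s_j,t)\in C_j,\qquad \pi_j u_j(s_j,t)=u_{j-1}(s_j,t).
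\]
It is a \emph{solution} if it converges to chords at both ends and
\begin{equation}\label{eq:floer}
\partial_su_j+J_j(\partial_tu_j-X_{h_j})=\nu_j(s,t,u_j).
\end{equation}
The \emph{perturbation} $\nu_j$ is a smooth domain-dependent vector field on $M_j$. It vanishes on $R_j$, and at points of the strip at distance at least 1 from the seams.
\end{defi}

A quilt has an index, an $\oo$-area and an intersection number $u\cdot R$, all invariant under homotopy. The manifolds $L_0^j$ and $L_1^j\cap C_j$, which contain the images of the corners, are connected, and $L_i^j$ and $C_j$ are simply connected. So two quilts with the same limits differ, up to homotopy, by spheres attached inside the patches. With Lemma~\ref{lem:parity}, this shows that
\begin{equation}\label{eq:top}
\ind(u)-8\area(u)\quad\text{ and }\quad \area(u)-\tfrac12\,u\cdot R \bmod \zz
\end{equation}
depend only on the limits of $u$.

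\vspace{.3cm}
\paragraph{\underline{Taming forms}}
The group $SO(3)$ acts freely on $\{\rho(\partial)\neq1\}$. Choose connection forms $\Theta_j$ for these actions, inductively, so that $\Theta_j$ extends $\pi_j^*\Theta_{j-1}$. Then $\alpha_j=\langle\Theta_j,\theta/|\theta|\rangle$ is a connection form for the circle action defining the cut, so $d\alpha_j$ extends smoothly over $R_j$. It restricts to an invariant area form on each fibre $F$, and we fix the sign of the pairing so that this form is positive. Let $\beta(|\theta|)$ be a cutoff function equal to 1 near $R_j$, and to 0 near the Lagrangians and the supports of the $h_j$. For small $\epsilon>0$, the forms
\[
\omega_j=\oo_j+\epsilon\, d(\beta\alpha_j)
\]
tame the $J_j$. Indeed $\oo_j(\cdot,J_j\cdot)$ is nonnegative, and the added term is positive on its kernel. Moreover $\omega_{j|C_j}=\pi_j^*\omega_{j-1}$, and by Stokes' formula the $\omega$-area of a quilt disjoint from $R$ equals its $\oo$-area. Norms and energies will refer to fixed Riemannian metrics on the $M_j$.

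\vspace{.3cm}
\paragraph{\underline{Local form of a quilt}}
Let $Q_r=Q_r(\zeta)$ be the square with centre $\zeta$ and half-side $r<1/4$. Let $\osc(Q_r)$ be the largest diameter of the sets $u_j(Q_r\cap S_j)$. Suppose that $Q_r$ meets the patches $S_i,\dots,S_l$. By compactness there is $\delta>0$, independent of the widths, such that if $\osc(Q_r)\leq\delta$ then $u(Q_r)$ lies in one of finitely many systems of charts obtained by iterating Lemma~\ref{lem:C}(c). We call these charts \emph{adapted}. In adapted charts, $u$ becomes
\[
\xi=(q,a_{i+1},b_{i+1},\dots,a_l,b_l),
\]
where $q$ is defined on all the patches, and $(a_j,b_j)$ is defined for \emph{all} $s\geq s_j$. Thus no component is confined to a thin patch.

Each real component of $\xi$ is a $W^{1,2}$ function on the intersection of $Q_r$ with a plane, a half-plane or a quadrant. The seam and boundary conditions say that certain components vanish on certain sides of these domains. We call such a family a \emph{linear quilt}, and we extend its derivatives by zero. If the charts are small, $J_j$ is uniformly tamed by the constant form $\omega^0_j$, the value of $\omega_j$ at the centre.

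\begin{lemma}\label{lem:meyers}
Let $\xi$ be a linear quilt on $Q_r$ and let $f=\partial_s\xi+J\partial_t\xi$, where $J$ is a bounded measurable family of complex structures, uniformly tamed by $\omega_j^0$ on $S_j$. There are constants $c$ and $p_0>2$, independent of $r$ and of the positions of the seams, such that:

(a) if $\xi$ has compact support in $Q_r$, then $\|\nabla\xi\|_{L^2}\leq c\|f\|_{L^2}$;

(b) for $2\leq p\leq p_0$,
\[
\|\nabla\xi\|_{L^p(Q_{r/2})}\leq c\big(r^{2/p-1}\|\nabla\xi\|_{L^2(Q_r)}+\|f\|_{L^p(Q_r)}\big).
\]
\end{lemma}

\begin{proof}
(a) By density we may assume that the components are smooth. The primitives $\frac12\omega_j^0(\xi,d\xi)$ agree along the seams and vanish along the boundary. So $\sum_j\int_{S_j}\omega_j^0(\partial_s\xi,\partial_t\xi)=0$, that is,
\[
\sum_j\int_{S_j}\omega_j^0(\partial_t\xi,J\partial_t\xi)=-\sum_j\int_{S_j}\omega_j^0(f,\partial_t\xi).
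\]
This bounds $\partial_t\xi$, and the equation then bounds $\partial_s\xi$.

(b) Take any square $Q_{2\varrho}(\zeta')\subset Q_r$, and a cutoff $\chi$ equal to 1 on $Q_\varrho$ and supported in $Q_{3\varrho/2}$. If the domain of a component meets $Q_{3\varrho/2}$, it meets $Q_{2\varrho}$ in a rectangle with sides between $\varrho/2$ and $4\varrho$. Define a constant $\bar\xi$ componentwise. It is 0 if the component must vanish on a side meeting $Q_{3\varrho/2}$, and otherwise it is the mean over the rectangle. Then $\chi(\xi-\bar\xi)$ is a linear quilt, and the Sobolev--Poincar\'e inequality on the rectangles gives $\|\xi-\bar\xi\|_{L^2(Q_{3\varrho/2})}\leq c\|\nabla\xi\|_{L^1(Q_{2\varrho})}$. By (a),
\[
\|\nabla\xi\|_{L^2(Q_\varrho)}\leq c\varrho^{-1}\|\nabla\xi\|_{L^1(Q_{2\varrho})}+c\|f\|_{L^2(Q_{2\varrho})}.
\]
Gehring's lemma, in its local inhomogeneous form \cite{Iw}, states that this reverse H\"older inequality on all subsquares implies (b), with constants depending only on $c$.
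\end{proof}

We fix $p\in(2,p_0]$. It may depend on the compact family of data under consideration, but the set of solutions does not.

\begin{lemma}\label{lem:small}
There are $\hbar,r_0>0$, independent of the widths, with the following property. If $u$ solves \eqref{eq:floer} on $\overline{Q}_r$, with $r\leq r_0$ and $\int_{Q_r}|du|^2\leq\hbar$, then $\osc(Q_{r/10})\leq\delta$. Hence $u$ satisfies a $W^{1,p}$ bound on $Q_{r/20}$ which depends only on $r$.

For fixed widths, a solution of finite energy on a punctured square extends over the puncture.
\end{lemma}

\begin{proof}
In adapted charts the equation reads $\partial_s\xi+J\partial_t\xi=f$ with $f$ bounded. By Lemma~\ref{lem:meyers} and Morrey's inequality on the domain of each component, every subsquare satisfies
\begin{equation}\label{eq:osc}
\osc(Q_\varrho)\leq\delta\ \Longrightarrow\ \osc(Q_{\varrho/4})\leq c\,(\|du\|_{L^2(Q_\varrho)}+\varrho).
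\end{equation}
Let $d(\zeta)$ be the distance to $\partial Q_r$, and consider the property that $\osc(Q_{\lambda d(\zeta)}(\zeta))\leq\delta$ for all $\zeta\in Q_r$. It holds for small $\lambda$ by continuity. Suppose it holds for some $\lambda\leq1/10$. A segment in $Q_{2\lambda d(\zeta)}(\zeta)$ is covered by a bounded number of squares $Q_{\lambda d(\zeta')/4}(\zeta')$. By \eqref{eq:osc}, the property then holds for $2\lambda$, provided $\hbar$ and $r_0$ are small. So it holds for $\lambda=1/10$.

Near a puncture, let $e_n$ be the energy on a slight enlargement of the $n$-th dyadic annulus. For large $n$, \eqref{eq:osc} shows that the oscillation on this annulus is at most $c(\sqrt{e_n}+2^{-n})$. The formula $\bar\xi+\chi(\xi-\bar\xi)$ caps it off in an adapted chart, with $\omega$-area $O(e_n)$. Consecutive annuli lie in a common chart, where the $\omega_j$ have primitives that match on the seam. So the $\omega$-area between two annuli is the difference of the areas of their caps. Taming gives $\sum_{m>n}e_m\leq c(e_n+4^{-n})$, hence $e_n$ decays geometrically. Thus $u$ is continuous at the puncture, and Lemma~\ref{lem:meyers} applies there.
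\end{proof}

\vspace{.3cm}
\paragraph{\underline{The linearized operator}}
Lemma~\ref{lem:meyers} and the standard estimate on the ends show that the linearization $\Dc\colon W^{1,p}\to L^p$ satisfies
\begin{equation}\label{eq:semi}
\|\xi\|_{W^{1,p}}\leq c\,(\|\Dc\xi\|_{L^p}+\|\xi\|_{C^0(\text{compact set})}),
\end{equation}
with $c$ bounded when widths tend to zero. Along the $j$-th seam, choose a complement of $\ker d\pi_j$ in $TC_j$ which contains $T(L_1^j\cap C_j)$ at the top corner. Together with its symplectic orthogonal, it gives splittings
\begin{equation}\label{eq:split}
\begin{aligned}
TM_j&=TM_{j-1}\oplus\cc^{3\ell}, & TC_j&=TM_{j-1}\oplus\rr^{3\ell},\\
TL_0^j&=TL_0^{j-1}\oplus\rr^{3\ell}, & TL_1^j&=TL_1^{j-1}\oplus i\rr^{3\ell}.
\end{aligned}
\end{equation}
Deform $J$ through tame structures until it splits near the seams. Estimate \eqref{eq:semi} persists. Near a seam, and up to terms of order zero, the resulting operator is the sum of an operator with no seam and of $\bar\partial$ on a half-strip with real or imaginary boundary conditions. Reflection in the vertical side turns the latter into an ordinary boundary value problem. So $\Dc$ is Fredholm. Its kernel and cokernel are the same for all $p\in[2,p_0]$, by Lemma~\ref{lem:meyers}(b).

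\vspace{.3cm}
\paragraph{\underline{Opening a seam}}
Let $u$ be a $W^{1,p}$ quilt with a seam at $s=0$ labelled by a composite $\varphi_{j+1}\varphi_j$. Approximate it uniformly by a smooth quilt $\bar u$ which is independent of $s$ near the seams and the ends. For small $w>0$, replace $\bar u$ on $[0,w]\times[0,1]$ by its image under $\pi_{j+1}$. This gives a quilt $\bar u^w$ with a new patch of width $w$.

Choose $t$-dependent sprays on the $M_i$ which are tangent to $C_i$, project under $\pi_i$ to the previous one, and are tangent to $L^i_t$ for $t=0,1$. They exist locally by Lemma~\ref{lem:C}(c), and globally by induction on $i$ and a partition of unity. Their exponential maps parametrize the quilts near $\bar u^w$ by sections which, near $s=0$, are linear quilts. Only the components $(a_{j+1},b_{j+1})$ have a domain depending on $w$. We identify it with the domain for $w=0$ by a diffeomorphism of the $s$-axis, supported near 0 and tending smoothly to the identity.

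Equation \eqref{eq:floer} now reads $\Fc_w(\xi)=0$, where $\Fc_w$ maps an open subset of a fixed space $W^{1,p}$ to a fixed space $L^p$. Since $W^{1,p}\subset C^0$, the derivatives $d\Fc_w$ are locally Lipschitz, uniformly in $w$. For fixed $\xi$ and $\xi'$, both $\Fc_w(\xi)$ and $d\Fc_w(\xi)\xi'$ are continuous in $w\geq0$, by dominated convergence and continuity of reparametrization in $L^p$. The operators $\Dc_w=d\Fc_w(\xi)$ need not be continuous in norm, and the next lemma is our substitute. By \emph{bordering} an operator we mean adding finite-dimensional summands to its source and target, with blocks that depend continuously on $w$.

\begin{lemma}\label{lem:open}
The index of $\Dc_w$ is independent of $w\geq0$. If a bordering of $\Dc_w$ is invertible for $w=0$, it is invertible for small $w$, and the inverses are uniformly bounded and strongly continuous. In particular the lines $\det\Dc_w$ form a line bundle up to $w=0$.
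\end{lemma}

\begin{proof}
To compute the index we may use operators that split as in \eqref{eq:split} near $s=0$. For these, the reparametrization acts on a direct summand, and the family is continuous in norm.

Suppose that $w_n\to0$, and that there are unit vectors whose images under the bordered operators tend to zero. A weak limit lies in the kernel for $w=0$, as one sees by testing away from the seam. So it vanishes. Rellich's theorem and \eqref{eq:semi} then give a contradiction. Hence the bordered operators are uniformly bounded below, and they are invertible because their index is zero. Strong continuity of the inverses follows. Each bordering trivializes the determinant lines, and the transition functions are determinants of finite blocks of the inverses, so they are continuous.
\end{proof}

\subsection{Moduli spaces}\label{ssec:mod}

Let $c_1,\dots,c_k$ be composable smooth cubes of morphisms of $\Hc$, of dimensions $n_1,\dots,n_k$. We use the parameter space
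\[
K=[0,1]^{n_1}\times[0,\infty]\times[0,1]^{n_2}\times\dots\times[0,\infty]\times[0,1]^{n_k},
\]
in which the factors $[0,\infty]$ are the widths. The facet $w_j=0$ is the parameter space of the string in which $c_j$ and $c_{j+1}$ are composed. The facet $w_j=\infty$ is the product of the parameter spaces of $(c_1,\dots,c_j)$ and $(c_{j+1},\dots,c_k)$.

Along a cube, $C_j$ is constant, and $\pi_j$ changes by automorphisms of $M_{j-1}$. After transporting the Floer data by these automorphisms, we are in the situation of Section~\ref{ssec:est}, with a compact family of data.

For a solution $u$ over a point of the interior of $K$, possibly meeting $R$, set $d(u)=\ind(u)+\dim K$. A family of perturbations is \emph{regular} if the parametrized moduli spaces are cut out transversely, and if no solution with $d(u)\leq1$ has a point where $u\in R$ and $\partial_tu\in TR$. Solutions with $d(u)=0$ are called \emph{rigid}.

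\begin{lemma}\label{lem:reg}
There are regular families of perturbations, for all strings of cubes, such that:
\begin{enumerate}
\item $\nu$ is smooth where $0<w_j<\infty$ for all $j$, and restricts on the faces of the $c_j$ to the families chosen for them;
\item as $w_j\to0$ or $\infty$, it converges with all derivatives to the family of that facet, and to zero on a disappearing patch;
\item if some $c_j$ is independent of one of its coordinates, so is $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\dim K$, as in \cite[Section 9]{Seidel}. In case (3) the family is pulled back from a smaller cube, and is regular. Otherwise we extend it from $\partial K$, add a term from a Banach space of perturbations decaying at $\partial K$, and apply the Sard--Smale theorem.

Each patch contains an open set close to a corner which is mapped into $N_j$. There the perturbation is arbitrary. An element $\eta$ of the cokernel of the universal linearization vanishes on these sets, hence everywhere by unique continuation.

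For tangencies we adapt an argument of Cieliebak and Mohnke \cite{CM}. They cannot occur on the boundary, and elsewhere $u$ is smooth up to the seams. Suppose one occurs at $\zeta$, and use sections of class $W^{2,p}$ near $\zeta$. A cokernel element now consists of $\eta$, locally in the dual of $W^{1,p}$, and a linear form in the components of $\xi(\zeta)$ and $\partial_t\xi(\zeta)$ normal to $R$. Unique continuation shows that $\eta$ is supported near $\zeta$ on the vertical line through $\zeta$, so it only depends on traces on that line. For sections $\xi$ vanishing on the line, the linear form is zero, while the traces of $\Dc\xi=\partial_s\xi$ are arbitrary. So $\eta=0$, and then the linear form is zero too. Tangency is therefore a transverse condition of codimension 4 at a point which moves in at most two dimensions. Generically it does not occur for $d(u)\leq1$.
\end{proof}

\begin{prop}\label{prop:compact}
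Consider only the solutions which are disjoint from $R$. The rigid ones form a finite set. Those with $d=1$ form the interior of a compact 1-manifold. Its boundary consists of the rigid solutions over the facets of $K$ (pairs of rigid solutions if $w_j=\infty$), and of the concatenations of a rigid solution with a Floer strip of index one.
\end{prop}

\begin{proof}
The use of tangencies to exclude spheres of area zero comes from \cite{MW}. Let $u^n$ be a sequence of solutions disjoint from $R$, with fixed limits and fixed $d\leq1$.

\emph{Step 1: convergence away from finitely many points.} By \eqref{eq:top} the $\oo$-areas are bounded. They equal the $\omega$-areas, so $\int|\partial_su^n|^2$ is bounded. We pass to a subsequence for which the parameters converge, to a point of an open face of codimension $e$. By Lemma~\ref{lem:small} and the usual breaking argument, the $u^n$ converge to a chain $u$ of solutions and Floer strips. The convergence is locally uniform away from finitely many points where energy concentrates. We include constant strips in the chain if they carry such points. Seams that collide become the seam of the composite morphism, as is clear in adapted charts. The limit extends over the concentration points.

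Away from these points the convergence holds in $W^{1,p}$. Indeed, let $\xi^n$ and $\xi$ represent $u^n$ and $u$ in a chart, and translate the components of $\xi$ to fit the seams of $u^n$. Call the result $\xi^{(n)}$. Then $(\partial_s+J(\xi^n)\partial_t)(\xi^n-\xi^{(n)})\to0$ in $L^p$, and Lemma~\ref{lem:meyers} applies.

\emph{Step 2: the lost area.} Let $\zeta$ be a concentration point, or a point with $u(\zeta)\in R$. Take a small square $Q$ around it. Using a cutoff function in an adapted chart, modify $u^n$ inside $Q$ to a quilt $\hat u^n$ which converges to $u$ in $W^{1,p}(Q)$. For a subsequence, define
\[
A(\zeta)=\lim\big(\area(u^n)-\area(\hat u^n)\big)=\lim\area(u^n_{|Q})-\area(u_{|Q}).
\]
This does not depend on $Q$. Since $\oo(\cdot,J\cdot)\geq0$, the area density of a solution is at least $-c(1+|du|)$. Shrinking $Q$ gives $A(\zeta)\geq0$. The first quantity in \eqref{eq:top} is additive under concatenation, and is unchanged by opening a seam (Lemma~\ref{lem:open}). Therefore
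\begin{equation}\label{eq:count}
d=\sum_{\text{solutions } u'} d(u')+\sum_{\text{strips } u'}\ind(u')+e+8\sum_\zeta A(\zeta),
\end{equation}
where the first two sums run over the components of $u$. By regularity every term is nonnegative, so every term is at most 1.

\emph{Step 3: the limit avoids $R$.} Suppose $u(\zeta)\in R$. By Step 2 and regularity, $\partial_tu(\zeta)\notin TR$. On each patch adjacent to $\zeta$, the normal component of $du(\zeta)$ is then an orientation preserving isomorphism, and these agree on $\partial_t$. So the intersection is isolated and has multiplicity one, even on a seam. Thus $\hat u^n\cdot R=1$, whereas $u^n\cdot R=0$. By \eqref{eq:top} we get $A(\zeta)\in\frac12+\zz$, which contradicts \eqref{eq:count}.

So $u$ and the $\hat u^n$ are disjoint from $R$. Each $A(\zeta)$ is then an integer, hence zero. It is also the $\omega$-area lost at $\zeta$, so no energy concentrates. Now \eqref{eq:count} leaves only the limits in the statement.

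\emph{Step 4: gluing.} Only the facets $w_j=0$ are not standard. At a rigid solution over such a facet, consider $\Fc_w$, with $w=w_j$, as a function of $\xi$ and of the other parameters. Its derivative is a bordering of $\Dc_w$ which is invertible for $w=0$. By Lemma~\ref{lem:open} and the uniform Lipschitz bound, the contraction principle gives exactly one zero in a fixed ball for each small $w$, continuous in $w$. By Step 1, any sequence converging to the given solution eventually lies in this ball.
\end{proof}

\subsection{Orientations}\label{ssec:or}

In this section all quilts take values in the $N_j$, and we allow $k=0$. A \emph{marked path} is a path from $L_0$ to $L_1$ together with an invertible asymptotic operator along it. Chords are marked paths. A quilt joining two marked paths carries a contractible space of Cauchy--Riemann operators with these limits. So it has an orientation line, a free abelian group of rank one, graded by the parity of the index.

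\begin{lemma}\label{lem:or}
The orientation lines of all quilts from $x$ to $y$ are canonically identified with a single line $o(x,y)$. The identifications are compatible with homotopies, concatenation and the opening of seams.
\end{lemma}

\begin{proof}
Call \emph{skeleton} the restriction of a quilt to the boundary and the seams. Every skeleton extends to a quilt, since the $N_j$ are simply connected. Two quilts with the same skeleton differ by spheres. Excision and the complex orientation of operators on spheres identify their orientation lines. So these lines define a local system on the space of skeleta, which is connected. We must show that it is trivial.

The Lagrangians and the corner manifolds are 2-connected. Hence the fundamental group of the space of skeleta is generated by loops in which the $j$-th seam sweeps out a sphere of $C_j\cap N_j=N_{j-1}\times G^\ell$. We may take this sphere $\sigma$ in $N_{j-1}\times\{1\}$. Start from a quilt which is constant near a point of the seam, and attach $\sigma$ on a small disc that travels across the seam. This path of quilts covers the loop in question.

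Along $N_{j-1}\times\{1\}$ the bundle $\ker d\pi_j$ is trivial, so the first line of \eqref{eq:split} holds along all of $\sigma$, with a constant second summand. Near the moving disc we may therefore use the sum of a fixed operator on that summand and an operator without seam on $TN_{j-1}$. Excision for the latter identifies all the orientation lines along the path, continuously, with that of the initial quilt. At both ends of the path this is the identification defined above, since the constant summand contributes nothing. So the monodromy is trivial.

Finally, concatenating and opening seams commute with homotopies and with attaching spheres away from the region concerned.
\end{proof}

To attach a line to a single chord we need a reference path. As in Donaldson's orientation of instanton moduli spaces \cite{Don}, we use reducibles, at which the operator is the sum of a standard real part and a complex linear part.

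Let $\mathbb{A}(X)$ be the affine space of homomorphisms $f\colon\pi_1(E_{|X})\to\rr$ taking the value $\frac12$ on the positive generator of $\pi_1(U(2))$. For a unit imaginary quaternion $n$, the formula $\exp(2\pi fn)$ defines an element of $\Rep(X)$. For $X=\Sigma_H$ it satisfies $\theta=0$, because $E$ has degree zero on $\partial X_H$. A \emph{reference path} consists of $n$ and a path in $\mathbb{A}(\Sigma_H)$ from $\mathbb{A}(H\cup\partial W)$ to $\mathbb{A}(X_H)$. We define \emph{reference quilts} in the same way, with the affine spaces of the compression bodies as seam conditions. In both cases the space of choices is the product of $S^2$ with an affine space, so it is simply connected.

The circle $\exp(\rr n)$ fixes a reference path or quilt pointwise. It splits the tangent spaces into a fixed part and a moving part, and gives the moving part a complex structure preserving all the boundary and seam conditions. We use only invariant operators. On the moving part they are complex linear, so they have canonical orientations and even index.

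The fixed parts are the constant spaces $V_j=H^1(\Sigma_{H_j};\rr)$, with constant boundary and seam conditions. There we use operators $\partial_s+J\partial_t+\epsilon$, with $\epsilon>0$ small depending on $J$. They form a contractible space. It contains the connected subspace of those for which $J$ is constant, splits as in \eqref{eq:split}, and is standard on the summands $\cc^{3\ell}$. These split operators are invertible. Indeed, on $V_0$ they are translation invariant, with an invertible asymptotic operator. On each other summand, for $\epsilon=0$, reflection gives $\bar\partial$ on a strip with boundary conditions $\rr^{3\ell}$ and $i\rr^{3\ell}$. Declaring the split operators positive orients the fixed part.

We have thus trivialized the orientation line of every reference quilt. The trivialization is continuous in the quilt. It is compatible with concatenation and with opening seams, since these preserve complex orientations and invertible split operators. For $k=0$ it identifies the lines $o(x,r)$ for the various invariant markings of a reference path $r$. So $r\mapsto o(x,r)$ is a local system on the simply connected space of reference paths. Let $o_x$ be its group of sections. Since the space of reference quilts is connected, concatenating with them gives canonical even isomorphisms
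\begin{equation}\label{eq:or}
o(x,y)\otimes o_y\simeq o_x
\end{equation}
for every string of morphisms. They are continuous in the morphisms, and compatible with concatenation and opening of seams.

We take $CF=\bigoplus_x o_x$, the sum running over the chords. A strip of index one is oriented by translation, and so defines a map $o_x\to o_y$. The orientations used in \cite{MW}, which come from spin structures, are also compatible with homotopies, concatenation and attaching spheres. So this is their complex, up to the choice of generators of the $o_x$.

\subsection{The functor}

A rigid solution over $K$ defines a map $o_x\to o_y$, by \eqref{eq:or} and the product orientation of $K$. Summing over those which are disjoint from $R$, we get a map $\Phi(K)=\Phi(c_1,\dots,c_k)$ of degree $\dim K$, from the complex of the first object to that of the last. It vanishes if some $c_j$ is degenerate, by Lemma~\ref{lem:reg}(3).

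In Step 4 of Proposition~\ref{prop:compact} the derivative at fixed $w$ stays invertible. By Lemma~\ref{lem:open} and the compatibilities of \eqref{eq:or}, a rigid solution over $w_j=0$ therefore counts with the boundary orientation of that facet, as for the other facets. With the Koszul sign conventions, Proposition~\ref{prop:compact} gives
\begin{equation}\label{eq:ainfty}
\partial\,\Phi(K)-(-1)^{\dim K}\Phi(K)\,\partial=\Phi(\partial K).
\end{equation}
On the right, the faces of the $c_j$ contribute the cubical differential. The facet $w_j=0$ contributes $\Phi(\dots,c_{j+1}\circ c_j,\dots)$, and the facet $w_j=\infty$ contributes $\Phi(c_{j+1},\dots,c_k)\circ\Phi(c_1,\dots,c_j)$. So \eqref{eq:ainfty} says that $\Phi$ is an $A_\infty$-functor from the dg category $C_*\Hc$ of normalized smooth cubical chains to chain complexes.

\begin{prop}\label{prop:iso}
For every morphism $\varphi$, the map $\Phi(\varphi)$ is a homotopy equivalence. For an identity morphism it is homotopic to the identity.
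\end{prop}

\begin{proof}
We use the familiar triangularity argument, as for instance in \cite{DFL}. Assume first that $h'_{|C}=h\circ\pi$. The flow of $h'$ then preserves $C$ and covers the flow of $h$. By Lemma~\ref{lem:C}(b), each chord $x$ of $h$ lifts to a unique chord $x'$ of $h'$, these are all the chords of $h'$, and they are automatically nondegenerate.

For $\nu=0$, the Hamiltonian terms cancel along the seam in the energy identity. So the energy $\int\omega(\partial_su,J\partial_su)$ of a solution disjoint from $R$ is topological. The constant solution $(x,x')$ has energy zero. After absorbing the Hamiltonians into the boundary conditions, its linearization is $\partial_s+J_t\partial_t$, with constant conditions. It is injective by the identity in Lemma~\ref{lem:meyers}(a), and has index zero by \eqref{eq:split}.

By \eqref{eq:top} and additivity, there is a real function $\mathfrak a$ on the chords such that solutions of index zero from $x$ to $y'$ have energy $\mathfrak a(x)-\mathfrak a(y)$. Now let $\nu\to0$. If $\mathfrak a(y)\geq\mathfrak a(x)$, the energy of such solutions tends to zero. By Lemma~\ref{lem:small} they converge to a constant solution, so $x=y$, and for small $\nu$ there is exactly one of them. Hence for small regular $\nu$ the matrix of $\Phi(\varphi)$ is triangular, with diagonal entries $\pm1$. Changing $\nu$ only changes $\Phi(\varphi)$ by a homotopy.

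In particular $\Phi(\mathrm{id})$ is an equivalence. It is idempotent up to homotopy by \eqref{eq:ainfty}, so it is homotopic to the identity. It follows that changes of Floer data, which are isomorphisms of $\Hc$, induce equivalences. Every morphism is the composite of one of the kind treated above and a change of Floer data.
\end{proof}

Thus $\Phi$ is a homologically unital $A_\infty$-module over $C_*\Hc$. Such modules are a standard model for functors of $\infty$-categories $\Hc\to\Ch$, and this defines $CF$. Two systems of perturbations give equivalent functors: duplicate the objects of $\Hc$, use one system on each copy, and extend by the induction of Lemma~\ref{lem:reg}.

\begin{remark}\label{rem:cont}
For a single seam one may let $h$ and $J$ depend on $s$ near the seam. The analysis is the same, and the homotopy class of $\Phi(\varphi)$ does not change. If $\pi$ is a diffeomorphism, one can then take the data smooth across the seam. In that case $\Phi(\varphi)$ is the map induced by this diffeomorphism, followed by the usual continuation map.
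\end{remark}

\begin{remark}
The stabilization isomorphism of \cite{MW,Caz} is a composite of two $Y$-maps of Lekili and Lipyanskiy \cite{LL}. Gluing their two domains gives a strip crossed by one seam, which motivates our definition. We do not need, and do not carry out, a precise comparison.
\end{remark}

\section{Naturality}\label{sec:nat}

\subsection{The space of splittings}

Say that a handle system $U$ is \emph{dual} to a handle system $H$ if they are disjoint and $H'\sqcup U$ is a splitting for every handle system $H'\leq H$, including the empty one. Then $U$ is also dual to every such $H'$. By isotopy extension, duality is an open condition on the pair. A finite union of disjoint proper arcs is dual to $H$ if its thin neighbourhoods are.

\begin{lemma}\label{lem:dual}
Every handle system has a dual system of arcs.
\end{lemma}

\begin{proof}
Let $\Delta\subset\partial W\setminus(H\cup D)$ be a small disc. View $X_H$ as a cobordism with vertical boundary from $\partial X_H\setminus\Delta$ to $\Delta$. Choose a decomposition into 1-handles followed by at least two 2-handles. Let $U$ consist of the cocores of the 2-handles, extended to $\Delta$. Then $X_{H\sqcup U}$ is obtained by attaching 1-handles to $(\partial X_H\setminus\Delta)\times[0,1]$.

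For $H'\leq H$, add the compression body between $H'$ and $H$. This shows that $X_{H'\sqcup U}$ is obtained by attaching 1-handles to $(\partial X_{H'}\setminus\Delta)\times[0,1]$. The surface $\partial X_{H'}\setminus\Delta$ is connected with nonempty boundary, so the result is a handlebody. Its genus is at least the number of arcs.
\end{proof}

\begin{prop}\label{prop:contr}
The realization $|\Pc(W)|$ is weakly contractible.
\end{prop}

\begin{proof}
We cone off spheres, in the spirit of the arguments of Galatius and Randal-Williams for topological flag complexes \cite{GRW}. The space is nonempty by Lemma~\ref{lem:dual}. We view its points as nonincreasing step functions from $(0,1)$ to $\Pc(W)$, the lengths of the steps being the barycentric coordinates.

By simplicial approximation, any map $S^n\to|\Pc(W)|$ is homotopic to a map $f$ of the following form. There are finitely many open sets covering $S^n$, continuous families of splittings $H_i$ defined on them, with $H_i\geq H_j$ on overlaps when $i<j$, and a subordinate partition of unity giving the barycentric coordinates. Let $T(x)=H_i(x)$, where $i$ is the least index for which $x$ lies in the support of the $i$-th function. Then $T(x')\leq H_i(x')$ for $x'$ near $x$.

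We construct, in $n+1$ rounds, a finite open cover $(O_\alpha)$ of $S^n$ and pairwise disjoint systems of arcs $U_\alpha$, independent of $x$, such that:
\begin{enumerate}
\item the sets $O_\alpha$ from the same round are pairwise disjoint;
\item for $x\in\overline{O}_\alpha$, the system $U_\alpha$ is dual to the union of $T(x)$ and of thin neighbourhoods of those $U_\beta$ from earlier rounds for which $x\in\overline{O}_\beta$.
\end{enumerate}
Suppose that the set not yet covered lies in a polyhedron of dimension $j$. At each of its points, Lemma~\ref{lem:dual} gives a system of arcs satisfying (2), and it still does so at nearby points. Subdivide the polyhedron until one system works on a neighbourhood of each closed $j$-simplex. Perturb these finitely many systems to be disjoint from one another and from the earlier ones. Take for the $O_\alpha$ small disjoint neighbourhoods of the open $j$-simplices. What remains uncovered lies in the $(j-1)$-skeleton, so the construction terminates. We then replace the arcs by sufficiently thin neighbourhoods.

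Let $I$ be a nonempty set of indices with $x\in O_\alpha$ for all $\alpha\in I$. By (1), $I$ has a unique latest member. By (2), $H\sqcup\bigsqcup_{\alpha\in I}U_\alpha$ is then a splitting for every handle system $H\leq T(x)$, including $H=\emptyset$.

Choose continuous functions $\mu_\alpha\colon S^n\to[0,1]$, supported in $O_\alpha$, with $\max_\alpha\mu_\alpha=1$. Define a map $f'\colon S^n\to|\Pc(W)|$ by
\[
f'(x)(\lambda)=\bigsqcup_{\mu_\alpha(x)>\lambda}U_\alpha .
\]
Adding $f'(x)(\lambda)$ to $f(x)(\lambda)$ for $\lambda<\tau$, as $\tau$ goes from 0 to 1, is a homotopy from $f$ to $f\sqcup f'$. Symmetrically, $f'$ is homotopic to $f\sqcup f'$. Finally, let $U_\infty$ be dual to the union of all the $U_\alpha$. The same two homotopies join $f'$ to the constant map $U_\infty$.
\end{proof}

\subsection{Naturality of infinite order}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:iso}, $CF$ sends every morphism to an equivalence. So it factors through the classifying space $B\Hc$, uniquely up to a contractible choice. It remains to show that $B\Hc\to B\Y$ is a weak equivalence. We may restrict to one object $(W,E)$ of $\Y$, with automorphism group $\Gamma$, and to the full subcategory $\Hc_W$ of objects above it.

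Let $\Pc\rtimes\Gamma$ be the category whose objects form the \emph{space} of splittings, and whose morphisms $H\to H'$ are the $\varphi\in\Gamma$ with $\varphi(H)\leq H'$. Its nerve is the diagonal of the bar construction for the action of $\Gamma$ on the nerve of $\Pc(W)$. So $B(\Pc\rtimes\Gamma)$ is the homotopy quotient of $|\Pc(W)|$ by $\Gamma$. By Proposition~\ref{prop:contr}, it maps to $B\Gamma$ by a weak equivalence.

By isotopy extension, the orbits of $\Gamma$ in the space of splittings are open, and the orbit maps have local sections. The map sending a morphism of $\Pc\rtimes\Gamma$ to its source and target is $\Gamma\times\Gamma$-equivariant, hence it is a fibre bundle. For a unital topological category in which this map is a fibration, pulling back along a map to the space of objects which is onto on $\pi_0$ does not change the weak homotopy type of the classifying space \cite[Section 5]{ERW}. The category $\Hc_W$ is such a pullback, along the surjection from its discrete set of objects. This concludes the proof over $\zz$. Over $\zz_2$, omit Section~\ref{ssec:or} and replace $E$ by $P$.
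\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Taking homology gives a functor on the homotopy category of $\Y$, canonically identified with the Floer homology of each splitting. The space of rays in $T_zY$ is simply connected. So forgetting $v$ is an equivalence from this homotopy category to the groupoid of triples $(Y,E,z)$ and isotopy classes of isomorphisms. Diffeomorphisms lift canonically to the product bundle. Lastly, $CSI$ is a module over the chains on the automorphism group of an object, so the Pontryagin ring acts on its homology.
\end{proof}

\section{The fundamental group representation}\label{sec:base}

In this section the coefficients are $\zz_2$. A path from $z$ to $z'$ extends to an isotopy of $Y$, which lifts to $P$. Its final map induces an isomorphism $HSI(Y,P,z)\to HSI(Y,P,z')$. By naturality, this only depends on the homotopy class of the path. We must show that a loop $\gamma$ induces the identity.

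\subsection{Construction of auxiliary maps}

Represent $\gamma$ by a thickened arc $e\subset W$ whose feet lie in a small disc next to $D$. By Lemma~\ref{lem:dual}, there is a splitting $H$, disjoint from this disc, such that $H\sqcup e$ is a splitting too. Let $e_0$ be a thickened arc with the same feet, close to the boundary and parallel to it. Then $H\sqcup e_0$ is a stabilization of $H$.

Identify $\partial W\cup H\cup e$ with $\partial W\cup H\cup e_0$, together with their bundles, by a map which is the identity on $\partial W\cup H$. Let $(M,L_0,L_1)$ be associated with $H$. The two larger splittings now have the same manifold $M'$ and the same $\pi\colon C\to M$. Set
\[
\Lambda_0=\pi^{-1}(L_0),\qquad\Lambda_1=\pi^{-1}(L_1).
\]
The Lagrangians of $H\sqcup e$ are $(\Lambda_0,L')$ and those of $H\sqcup e_0$ are $(\Lambda_0,L'')$, where both $L'$ and $L''$ satisfy Lemma~\ref{lem:C}(b). The pair $(\Lambda_0,\Lambda_1)$ comes from a splitting of $Y\#(S^2\times S^1)$. The K\"unneth formula for connected sums \cite[Theorem 1.1]{surgery}, with $HSI(S^2\times S^1)=H_*(S^3)$, gives
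\begin{equation}\label{eq:dim}
\dim HF(\Lambda_0,\Lambda_1)=2\dim HF(L_0,L_1).
\end{equation}

On the common closed surface, drag the disc $D$ around a loop that runs once along the new tube and otherwise stays in $\partial W$. Lift this isotopy to the bundle so that it ends with the identity over $D$, and let $\psi$ be the induced automorphism of $M'$. It preserves $\Lambda_0$, $\Lambda_1$, $L'$ and $L''$, since the isotopy extends over each handlebody. We write $\psi_*$ for its action on Floer homology.

Thicken $H\sqcup e$ so that it meets $\partial W$ in a single disc. This changes neither $M'$ nor the Lagrangians, and gives a Heegaard surface through $z$. The dragging extends to an isotopy of $Y$ which preserves this surface and moves $z$ along $\gamma$. By Remark~\ref{rem:cont}, the action of $\gamma$ is $\psi_*$ on $HF(\Lambda_0,L')$. For $H\sqcup e_0$, the loop is null-homotopic in $Y$, so that
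\begin{equation}\label{eq:triv}
\psi_*=\mathrm{Id}\quad\text{on }HF(\Lambda_0,L'').
\end{equation}

We need slightly more general quilts, in which no patch is shrunk. A seam is labelled by $C$ or $\psi^{-1}(C)$, read in either direction, or by the diagonal of $M'$. At each corner, we only ask that the product of the two boundary conditions meet the seam condition cleanly, in a connected manifold.

Folding along the seam turns a corner into a quadrant with two cleanly intersecting Lagrangian boundary conditions. These are coordinate subspaces in a suitable chart, so Lemmas~\ref{lem:meyers} and \ref{lem:small} apply, with a single patch. For a suitable tame complex structure, the two linear conditions are sums of copies of $\rr$ and $i\rr$, which gives the Fredholm property. Relation \eqref{eq:top}, transversality and compactness are proved as before. We obtain maps on homology which are independent of the data:
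\[
\begin{aligned}
I&\colon HF(L_0,L_1)\to HF(\Lambda_0,\Lambda_1) &&\text{(seam $C$)},\\
T'&\colon HF(\Lambda_0,\Lambda_1)\to HF(\Lambda_0,L') &&\text{(diagonal seam)},\\
T''&\colon HF(\Lambda_0,\Lambda_1)\to HF(\Lambda_0,L'') &&\text{(diagonal seam)}.
\end{aligned}
\]
The corners are clean by Lemma~\ref{lem:C}(c). Exchanging left and right gives maps $I^\dagger$ and $T''^\dagger$ in the opposite directions. These maps are modelled on the handle attachment maps of \cite{Caz}; a quilt like the one defining $I$ is used for 1-handles in \cite{Wue}. Since $\psi$ carries the problems defining $T'$ and $T''$ to problems of the same kind,
\begin{equation}\label{eq:comm}
\psi_*T'=T'\psi_*,\qquad\psi_*T''=T''\psi_* .
\end{equation}

\subsection{Triviality of the representation}

\begin{lemma}\label{lem:cancel}
The maps $T'I$, $T''I$ and $I^\dagger T''^\dagger$ are isomorphisms.
\end{lemma}

\begin{proof}
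By gluing, $T'I$ counts quilts with two seams at a fixed finite distance. The middle patch is compact, so its Hamiltonian need not be nondegenerate. On both patches mapping to $M'$, we use the same extension of $h\circ\pi$. The solutions of energy zero are then the constant ones, one for each chord of $h$. The proof of Proposition~\ref{prop:iso} applies once we know that they have index zero.

By \eqref{eq:split}, the linearization deforms to the sum of an invertible operator on the strip and of $\bar\partial$ on a half-strip with values in $\cc^3$. The boundary condition of the latter is $\rr^3$ on the bottom, on the vertical side and on an initial segment of the top. It is $i\rr^3$ on the rest of the top. This problem is conformally equivalent to the strip with boundary conditions $\rr^3$ and $i\rr^3$. The Dirichlet norm and the $L^2$ norm of $(0,1)$-forms are conformally invariant, and Poincar\'e's inequality holds on both domains. So this operator is invertible.

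The proof for $T''I$ is identical, and the proof for $I^\dagger T''^\dagger$ is its mirror image.
\end{proof}

\begin{lemma}\label{lem:even}
$I^\dagger I=0$ and $I^\dagger\psi_*I=0$.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution of $M'$ that multiplies a representation by the sign character counting intersections with the meridian of the tube. It preserves $\oo'$, $R'$, $C$, $\Lambda_0$ and $\Lambda_1$, it satisfies $\pi\circ\iota=\pi$, and it acts freely on $N'$. It commutes with $\psi$, because dragging a disc acts trivially on the homology of the surface.

There is an $\iota$-invariant element of $\J$, namely the midpoint of the path \eqref{eq:path} from $J$ to $\iota^*J$. Regularity is achieved by perturbations supported in $N'$, where the action is free. So we can choose an invariant Floer datum for $(\Lambda_0,\Lambda_1)$, as in \cite[Section 5c]{KS}, and invariant regular perturbations $\nu$.

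With these data, let $I_1$ be the chain map inducing $I$. Let $I_2$ be the chain map with seam $\psi^{-1}(C)$ and projection $\pi\circ\psi$, read from $M'$ to $M$. It induces $I^\dagger\psi_*$. Applying $\iota$ to the patch that maps to $M'$ gives bijections of moduli spaces. Hence, for all chords,
\[
\langle I_1x,y\rangle=\langle I_1x,\iota y\rangle,\qquad\langle I_2y,x'\rangle=\langle I_2\,\iota y,x'\rangle .
\]
As $\iota$ acts freely on the chords $y$, every coefficient of $I_2I_1$ is even. The same argument applies with $\psi$ replaced by the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:base}]
Consider the map
\[
(T'',I^\dagger)\colon HF(\Lambda_0,\Lambda_1)\to HF(\Lambda_0,L'')\oplus HF(L_0,L_1).
\]
It is surjective, because $T''I$ and $I^\dagger T''^\dagger$ are isomorphisms and $I^\dagger I=0$. By \eqref{eq:dim} it is also injective. Equations \eqref{eq:comm} and \eqref{eq:triv} give $T''\psi_*I=\psi_*T''I=T''I$, and Lemma~\ref{lem:even} gives $I^\dagger\psi_*I=I^\dagger I$. Therefore $\psi_*I=I$. Using \eqref{eq:comm} again,
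\[
\psi_*T'I=T'\psi_*I=T'I .
\]
Since $T'I$ is an isomorphism, $\psi_*$ is the identity of $HF(\Lambda_0,L')$. So $\gamma$ acts trivially.

The local system $z\mapsto HSI(Y,P,z)$ thus has no monodromy. We define $HSI(Y,P;\zz_2)$ as its space of global sections. Isomorphisms of pairs $(Y,P)$ act on it functorially, and isotopic ones act in the same way.
\end{proof}

\begin{remark}
The conclusion is that $\psi$ acts trivially on the Floer homology of a Heegaard splitting which it preserves. This statement does not involve the isomorphisms between different splittings. So it applies equally to the representation as defined in \cite[Section 2.3]{Caz}.
\end{remark}

\begin{thebibliography}{HHSZ}

\bibitem[AM]{AM} M.~Abouzaid and C.~Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.

\bibitem[BW]{BW} N.~Bottman and K.~Wehrheim, \emph{Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts}, arXiv:1503.03486.

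\bibitem[Ca1]{surgery} G.~Cazassus, \emph{Symplectic Instanton Homology: twisting, connected sums, and Dehn surgery}, arXiv:1606.00239.

\bibitem[Ca2]{Caz} G.~Cazassus, \emph{Symplectic Instanton Homology: naturality, and maps from cobordisms}, arXiv:1710.03872.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.

\bibitem[DFL]{DFL} A.~Daemi, K.~Fukaya and M.~Lipyanskiy, \emph{Lagrangians, $SO(3)$-instantons and the Atiyah--Floer conjecture}, arXiv:2109.07032.

\bibitem[Do]{Don} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[ERW]{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014), 257--377.

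\bibitem[Ga]{Gartner} M.~Gartner, \emph{Projective naturality in Heegaard Floer homology}, arXiv:1908.06237.

\bibitem[HHSZ]{HHSZ} K.~Hendricks, J.~Hom, M.~Stoffregen and I.~Zemke, \emph{Naturality and functoriality in involutive Heegaard Floer homology}, arXiv:2201.12906.

\bibitem[HM]{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, arXiv:1507.00383.

\bibitem[Ho]{Horton} H.~T.~Horton, \emph{A symplectic instanton homology via traceless character varieties}, arXiv:1611.09927.

\bibitem[Iw]{Iw} T.~Iwaniec, \emph{The Gehring lemma}, in: Quasiconformal mappings and analysis, Springer, 1998, 181--204.

\bibitem[JTZ]{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, arXiv:1210.4996.

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

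\bibitem[LL]{LL} Y.~Lekili and M.~Lipyanskiy, \emph{Geometric composition in quilted Floer theory}, Adv. Math. 236 (2013), 1--23.

\bibitem[MW]{MW} C.~Manolescu and C.~Woodward, \emph{Floer homology on the extended moduli space}, arXiv:0811.0805.

\bibitem[Me]{Meyers} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem[Ra]{Ram} S.~Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973), 69--84.

\bibitem[Se]{Seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[WW]{WW} K.~Wehrheim and C.~Woodward, \emph{Floer cohomology and geometric composition of Lagrangian correspondences}, Adv. Math. 230 (2012), 177--228.

\bibitem[Wu]{Wue} B.~J.~Wuebben, \emph{Cobordism maps and Atiyah--Floer isomorphisms for framed instanton homology I}, arXiv:2611.10002.

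\bibitem[Ye]{Ye} F.~Ye, \emph{An $\infty$-categorical TQFT from instantons}, arXiv:2606.29902.

\bibitem[Ze]{Zemke} I.~Zemke, \emph{A graph TQFT for hat Heegaard Floer homology}, Quantum Topol. 12 (2021), 439--460.

\end{thebibliography}

\end{document}
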